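\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Adaptive Minimax Optimality of Neural Diffusion Models:\\
Beyond the Manifold and Positivity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

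\begin{document}
\maketitle

\begin{abstract}
We prove that a single diffusion model, whose construction depends only on the sample size $n$ and the ambient dimension $D$, is nearly minimax optimal for all H\"older latent-variable models. Its score is one ReLU network drawn from the Gibbs distribution of the ordinary denoising loss. Suppose the data have the form $g(U)$, where $g$ is any $\beta$-H\"older map with $\beta\ge1$ and $U$ has any $\alpha$-H\"older density on $[0,1]^d$. Then the Wasserstein error is $\widetilde O(n^{-\frac{a+1}{2a+d}}\vee n^{-1/2})$, where $a=\min\{\alpha,\beta-1\}$, and for $d\ge3$ the prefactor is polynomial in $D$. The density may vanish, and the support may have self-intersections, cusps and pieces of different dimensions. The same model is nearly optimal for every H\"older transport cost and, in total variation, for sub-Gaussian Sobolev densities of every smoothness. These rates follow from an oracle inequality valid for every distribution on a ball. Its proof combines a local oracle inequality for Gibbs least squares, an approximation theorem based on subanalytic geometry, and a bound on the sampling error that is linear in the $L^1$ score error.
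\end{abstract}

\section{Introduction}

Score-based diffusion models (Ho et al., 2020; Song et al., 2021) generate data by running a noising process backward in time. The backward drift is learned by training a neural network to predict the noise. Oko et al.\ (2023) showed that this method can be nearly minimax optimal. Zhang, Yin, Liang and Liu (2024) observed that such a result leaves out the most interesting targets if the density must be bounded below. They removed that assumption for a kernel score estimator and smoothness at most two, and asked about neural estimators and higher smoothness.

Their objection applies equally to the other regularity conditions in this theory. There is no reason for data to lie on an embedded manifold of one known dimension, or to be spread evenly over it. We therefore ask:

\medskip
\emph{Can one network, trained on the denoising loss with no knowledge of the target, attain the minimax rate using only smoothness and low dimension?}
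\medskip

The available theory for neural score estimators falls short in three ways.

\textbf{Positivity of the density.} Optimal total variation rates without a density lower bound are known for smoothness at most two (Fu and Lee, 2025; Gao and Jiao, 2026). At higher smoothness the lower bound returns. The obstacle is that sampling error is controlled through the \emph{squared} score error. Where a density is of order $\delta$, approximating it within $\delta$ can cost $\delta$, rather than $\delta^2$, in relative entropy. Early stopping hides this effect only up to smoothness two.

\textbf{Regularity of the support.} Optimal Wasserstein rates for smooth low-dimensional targets assume a compact embedded manifold and a density bounded below (Tang and Yang, 2024; Azangulov et al., 2024; Fu et al., 2026). The image of a smooth map usually fails these conditions, because it folds and crosses itself.

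\textbf{Tuning.} In those Wasserstein results a separate network is fitted on each of many time intervals. The network sizes are chosen using the unknown smoothness and dimension.

We remove the three restrictions at once.

\subsection{Main Contributions}

We keep the usual squared denoising loss and generic sparse ReLU networks. We change one thing: the network is drawn from the Gibbs distribution of the penalized loss instead of being an exact minimizer.

\begin{theorem}[Informal; see Theorems \ref{thm:oracle} and \ref{thm:main} and Corollary \ref{cor:sob}]
Let $\widehat P$ be the law generated by Algorithm \ref{alg}.
\begin{enumerate}
\item For every $P$ on the unit ball, the error of $\widehat P$ is controlled by how well $P$ is approximated, at each noise level, by sums of polynomial images of a cube.
\item If $P$ is the image of an $\alpha$-H\"older density on $[0,1]^d$ under a $\beta$-H\"older map, $\beta\ge1$, and $a=\min\{\alpha,\beta-1\}$, then
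\[
\E\,W_1(\widehat P,P)\le\polylog(n)\Big(n^{-\frac{a+1}{2a+d}}\vee n^{-\frac12}\Big).
\]
No estimator has a better exponent.
\item For sub-Gaussian densities on $\R^D$ of any Sobolev smoothness $s>0$, the total variation error is at most $\polylog(n)\,n^{-s/(2s+D)}$.
\end{enumerate}
\end{theorem}

Three results drive the proof.
\begin{itemize}
\item A Gibbs draw for the squared loss satisfies oracle inequalities in $L^1$ as well as $L^2$, separately on every region that a small network can describe (Theorem \ref{thm:local}). So one network is optimal at all noise levels at once.
\item The score of any polynomial image of a cube, however singular, is approximated by a network of size $D\polylog(n)$ (Proposition \ref{prop:approx}).
\item The sampling error is linear in the $L^1$ score error, with a constant that depends only on a bound for the learned score (Proposition \ref{prop:stab}). This replaces Girsanov's theorem.
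\end{itemize}
When the latent density is bounded below, we also show that exact penalized risk minimization on dyadic time intervals is adaptive and optimal, again with no geometric assumption (Theorem \ref{thm:erm}).

\subsection{Prior Works}

For densities bounded below, Dou et al.\ (2024) obtain the total variation rate without logarithms. Yu and Yu (2026) extend the kernel approach of Zhang et al.\ to heavier tails. St\'ephanovitch et al.\ (2025) allow all smoothness orders in $W_1$ for perturbations of log-concave densities. Our scheme with one noise level and one noise vector per observation is that of Gao and Jiao (2026). Beyond manifolds, Yakovlev and Puchkin (2025) treat a H\"older generator with uniform input and added Gaussian noise, with bounds that deteriorate as the noise vanishes. Chakraborty et al.\ (2026) allow very general targets, with rates that depend on an intrinsic dimension and do not improve with smoothness.

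The exponents in Theorem \ref{thm:main} are known from other estimators. Tang and Yang (2023) found them for regular manifolds. For a uniform latent variable and an arbitrary H\"older generator, Lee, Kwon and Chae (2022) proved the $W_1$ lower bound, and St\'ephanovitch et al.\ (2024) matched it with an adversarial estimator tuned to the class. Our contribution is that score matching attains these exponents adaptively, over a class that allows both singular supports and vanishing latent densities.

Global $L^2$ oracle inequalities for Gibbs estimators are classical (Dalalyan and Tsybakov, 2008); see Steffen and Trabs (2022) for sparse networks. Ro\v ckov\'a and Rousseau (2024) prove local adaptation for wavelet and tree priors. The idea of testing a trained network by appending a small correction appears in B\l asiok et al.\ (2024). We combine it with a leave-one-out argument (Bousquet and Elisseeff, 2002), so that the size of the trained network never enters the bound. The backward Kolmogorov equation has been applied to diffusion samplers by Mimikos-Stamatopoulos et al.\ (2024) and Giapitzakis et al.\ (2026). Weighting score errors by the noise level is due to Oko et al.\ (2023). Kinn and Petersen (2026) use o-minimal geometry to obtain polynomial approximation rates for ReLU classifiers. We need polylogarithmic size, for parametric integrals.

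\subsection{Organization}

Section \ref{sec:back} defines the model, and Section \ref{sec:main} states the results. Section \ref{sec:over} outlines the proofs. Sections \ref{sec:disc} and \ref{sec:conc} discuss limitations and conclude. The appendices contain complete proofs.

\section{Background}\label{sec:back}

\subsection{Forward and Backward Processes}

Let $X_1,\dots,X_n$ be i.i.d.\ from a law $P$ on $\R^D$. Let $\phi_t$ be the density of $\mathcal N(0,tI_D)$. The Brownian forward process has marginals $p_t=P*\phi_t$ and scores $s_t=\nabla\log p_t$. If $X\sim P$ and $Z\sim\mathcal N(0,I_D)$ are independent, then
\begin{equation}\label{eq:m}
m(x,t):=\E[Z\mid X+\sqrt tZ=x]=-\sqrt t\,s_t(x).
\end{equation}
The backward process $\mathrm d\mathbf Y_u=s_{T-u}(\mathbf Y_u)\,\mathrm du+\mathrm d\mathbf B_u$, started from $p_T$, has law $p_{T-u}$ at time $u$.

Throughout, $D\le n$ and $n$ exceeds an absolute constant. We set
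\[
L=\lceil\log_2n\rceil^2,\qquad t_0=2^{-L},\qquad T=2^L,\qquad\lambda=\frac1{160DL^2}.
\]

\subsection{Sampling Method}

A \emph{network} with input $(x,t)\in\R^{D+1}$ is a finite sequence of units. Each unit applies ReLU or the identity to a weighted sum over its incoming edges. An edge starts at an input coordinate, at the constant $1$, or at one of the preceding $n^2$ units. Its weight lies in $(2n)^{-1}\mathbb Z\cap[-n,n]$. The last units are the outputs. The \emph{size} $|\theta|$ of a network $\theta$ is its number of units plus its number of edges.

Let $\Theta$ be the set of networks with at least $D$ units. For $\theta\in\Theta$, let $F_\theta$ be the vector of the last $D$ units, with each coordinate clipped to $[-L,L]$.

We encode a unit by its edges followed by its activation, and we address earlier units by their offset. A network is then a word of length $|\theta|$ over an alphabet of at most $n^5/2$ letters. Hence
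\begin{equation}\label{eq:kraft}
\sum_{\theta\in\Theta}n^{-5|\theta|}\le1.
\end{equation}

\begin{algo}[Diffusion model with Gibbs training]\label{alg}\leavevmode
\begin{enumerate}
\item Independently for each $i$, draw $Z_i\sim\mathcal N(0,I_D)$ and draw $t_i$ with $\log_2t_i$ uniform on $[-L,L]$. Put $\xi_i=(X_i+\sqrt{t_i}Z_i,\,t_i)$.
\item Draw $\hat\theta\in\Theta$ with probability proportional to
\begin{equation}\label{eq:gibbs}
\exp\Big(-\lambda\sum_{i=1}^n|Z_i-F_\theta(\xi_i)|^2-5|\theta|\log n\Big).
\end{equation}
\item Set $\hat s_t(x)=-F_{\hat\theta}(x,t)/\sqrt t$ for $t\ge t_0$, and $\hat s_t=0$ for $t<t_0$.
\item Solve $\mathrm d\widehat{\mathbf Y}_u=\hat s_{T-u}(\widehat{\mathbf Y}_u)\,\mathrm du+\mathrm d\mathbf B_u$ from $\widehat{\mathbf Y}_0\sim\mathcal N(0,TI_D)$. Output $\Pi(\widehat{\mathbf Y}_T)$, where $\Pi$ is the projection onto the unit ball.
\end{enumerate}
\end{algo}

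We write $\widehat P$ for the law of the output given $\hat\theta$. Expected errors average over the data and Steps 1--2.

\section{Main Results}\label{sec:main}

\subsection{Notation}

The Euclidean, $\ell_1$ and $\ell_\infty$ norms of a vector are $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$. Function norms are written $\|\cdot\|$. The map $\clip_\eta$ clips each coordinate to $[-\eta,\eta]$. The image of a measure $\mu$ under $g$ is $g_\#\mu$. We write $\xi=(x,t)$ for an independent copy of $\xi_1$. Constants $C,c$ may change from line to line.

For $\gamma\in[0,1]$ define
\[
\W_\gamma(P,P')=\sup\Big\{\int\chi\,\mathrm d(P-P'):\ |\chi(x)-\chi(y)|\le|x-y|^\gamma\text{ for all }x\ne y\Big\},
\]
with $\chi$ measurable. Thus $\W_0$ is total variation and $\W_1$ is the Wasserstein distance $W_1$.

For $s>0$, the bound $\|h\|_{C^s}\le K$ means that the partial derivatives of $h$ of order less than $s$ are bounded by $K$, and that those of order $\lceil s\rceil-1$ are H\"older with exponent $s-\lceil s\rceil+1$ and constant $K$. Vector values are measured in the Euclidean norm.

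\subsection{Assumptions}

Our general bounds assume only that $P$ is supported in the unit ball. They are expressed through the following quantity.

\begin{definition}
A \emph{$k$-patch} is a signed measure $q_\#(w(z)\,\mathrm dz)$, with $z\in[0,1]^k$, where $q:\R^k\to\R^D$ and $w:\R^k\to\R$ are polynomials of degree at most $k$ that satisfy $|q|,|w|\le n$ on the cube. Let $\cQ_k(N)$ be the set of sums of $N$ such patches, and put
\[
\cE_k(P,t)=\inf_{N\ge1}\ \inf_{Q\in\cQ_k(N)}\Big\{\|(P-Q)*\phi_t\|_1+\sqrt{N/n}\Big\}.
\]
\end{definition}

Point masses and the zero measure are patches, and $n^{-1/2}\le\cE_k\le2$. Patches appear only in the analysis. Our main example is the following class.

\begin{assumption}\label{ass}
Let $d\ge1$, $\alpha>0$, $\beta\ge1$ and $K\ge1$. The target belongs to the class $\cG=\cG(d,\alpha,\beta,K)$ of laws $g_\#(f(z)\,\mathrm dz)$, where $f$ is a probability density on $[0,1]^d$ with $\|f\|_{C^\alpha}\le K$, and $g$ maps $[0,1]^d$ into the unit ball of $\R^D$ with $\|g\|_{C^\beta}\le K$.
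\end{assumption}

\begin{remark}
The density $f$ may vanish anywhere, and $g$ need not be injective or have constant rank. Every $C^a$ density on a compact $C^{a+1}$ manifold of dimension $d$ in the ball lies in $\cG(d,a,a+1,K)$ for some $K$. To see this, take a partition of unity, place the charts in disjoint subcubes, and let $f$ vanish between them. The same construction gives mixtures on intersecting manifolds and on manifolds of lower dimension.
\end{remark}

\subsection{Analysis of Score Estimation Error}

We begin with a statement about regression. For $\eta\ge0$ and $u\in\R^D$ let
\[
H_\eta(u)=\sum_{j=1}^D\min\{u_j^2,\ \eta|u_j|\}.
\]

\begin{theorem}[Local oracle inequality]\label{thm:local}
Let $(\xi_i,Y_i)_{i\le n}$ and $(\xi,Y)$ be i.i.d.\ with any law on $\R^{D+1}\times[-L,L]^D$, and let $\bar m(\xi)=\E[Y\mid\xi]$. Draw $\hat\theta$ from \eqref{eq:gibbs} with $Y_i$ in place of $Z_i$. Let $G=F_{\theta_0}$ for some $\theta_0\in\Theta$, and let $\eta:\R^{D+1}\to[0,\infty)$ be computed by a network. If these two networks have total size $S$, then
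\[
\E\,H_{\eta(\xi)}\big(F_{\hat\theta}(\xi)-\bar m(\xi)\big)\le37\,\E\,H_{\eta(\xi)}\big(G(\xi)-\bar m(\xi)\big)+C\,\frac{DL^2S\log n}{n},
\]
where $C$ is an absolute constant.
\end{theorem}

The estimator does not depend on $\eta$. The choice $\eta\equiv2L$ gives the usual $L^2$ inequality. A small $\eta$ gives an $L^1$ inequality. If $\eta$ vanishes outside a region, the bound ignores how complicated $\bar m$ is elsewhere.

The next result supplies the comparison network.

\begin{proposition}[Approximation]\label{prop:approx}
For each $k$ there is $C=C(k)$ with the following property. Let $P$ be supported in the ball of radius $2$, let $Q\in\cQ_k(N)$, and suppose $NDL^C\le n$. Then some $G=F_{\theta_0}$ with $|\theta_0|\le NDL^C$ satisfies, for all $\tau>0$,
\[
\E\big[\one_{\{t\ge\tau\}}\,|G(\xi)-m(\xi)|_1\big]\le CDL\Big(\|(P-Q)*\phi_{\tau/2}\|_1+\frac1n\Big).
\]
\end{proposition}

\begin{theorem}[Score error]\label{thm:score}
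For each $k$ there is $C=C(k)$ such that, for every $P$ on the unit ball and every $\tau\in[t_0,T]$,
\[
\E\int_\tau^T\|\hat s_t-s_t\|_{L^1(p_t)}\,\frac{\mathrm dt}{\sqrt t}\le D^{3/2}L^C\,\cE_k(P,\tau/8).
\]
\end{theorem}

These three results are proved in Appendices \ref{app:local}, \ref{app:approx} and \ref{app:score}.

\subsection{Analysis of Estimation Error for the Diffusion Model}

\begin{proposition}[Stability in $L^1$]\label{prop:stab}
Let $P$ be supported in the unit ball and let $B\ge\sqrt D$. Suppose that $|\hat s_t|\le B/\sqrt t$, that $\hat s_t=0$ for $t<t_0$, and that $\hat s$ is Lipschitz in $(x,t)$ on each dyadic time interval $[2^j,2^{j+1})\subset[t_0,T]$. Then for every $\gamma\in[0,1]$, the output law of Step 4 satisfies
\[
\W_\gamma(\widehat P,P)\le\W_\gamma(p_{2t_0},P)+T^{-1/2}+128B^2\int_{t_0}^T(t\wedge1)^{\gamma/2}\,\|\hat s_t-s_t\|_{L^1(p_t)}\,\frac{\mathrm dt}{\sqrt t}.
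\]
\end{proposition}

The Lipschitz constants do not appear in this bound. Together with Theorem \ref{thm:score}, it gives our general guarantee. Both proofs are in Appendix \ref{app:stab}.

\begin{theorem}[Oracle inequality for the generated law]\label{thm:oracle}
For each $k$ there is $C=C(k)$ such that, for every $P$ on the unit ball and every $\gamma\in[0,1]$, Algorithm \ref{alg} satisfies
\[
\E\,\W_\gamma(\widehat P,P)\le\W_\gamma(p_{2t_0},P)+D^{5/2}L^C\sup_{0<t\le1}t^{\gamma/2}\,\cE_k(P,t).
\]
\end{theorem}

For $\gamma>0$ the first term is at most $(2Dt_0)^{\gamma/2}$, which decays faster than any power of $n$.

\begin{theorem}[Adaptive minimax optimality]\label{thm:main}
Let $\cG$ be as in Assumption \ref{ass} and let $\gamma\in(0,1]$. Put $a=\min\{\alpha,\beta-1\}$ and
\[
r_n=n^{-\frac12}\vee n^{-\frac{a+\gamma}{2a+d}}\vee n^{-\frac{\beta\gamma}d}.
\]
\begin{enumerate}
\item If $d>2\gamma$, then with $J=\lceil\gamma(2a+d)/(d-2\gamma)\rceil$, Algorithm \ref{alg} satisfies
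\[
\sup_{P\in\cG}\E\,\W_\gamma(\widehat P,P)\le C\,D^{2+J/2}(\log n)^C\,r_n,
\]
where $C$ depends only on $d,\alpha,\beta,\gamma,K$. If $d\le2\gamma$, the bound $C(\log n)^Cr_n$ holds with $C$ depending also on $D$.
\item If $D\ge d+1$ and $K\ge K_0(d,\alpha,\beta)$, every estimator $\widetilde P$ satisfies
\[
\sup_{P\in\cG}\E\,\W_\gamma(\widetilde P,P)\ge c\,r_n,
\]
where $c>0$ depends only on $d,\alpha,\beta,\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\gamma=1$ the third term of $r_n$ is dominated by the second. If also $d\ge2a+4$, the prefactor is $D^3$. Moreover, $\cE_k$ of a mixture is at most the sum of $\cE_k$ over its components. The proof therefore also covers mixtures of boundedly many targets with different $(d,\alpha,\beta)$, at the slowest of their rates.
\end{remark}

The case $\gamma=0$ of Theorem \ref{thm:oracle} covers the setting of Zhang et al.\ (2024), with a neural estimator and without their restriction on smoothness.

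\begin{corollary}\label{cor:sob}
Fix $D$, $s>0$ and $K$. Suppose that $\E e^{|X|^2/K^2}\le2$ and that $P$ has a density $p$ with Sobolev norm $\|p\|_{H^s(\R^D)}\le K$. Apply Algorithm \ref{alg} to the points $X_i/L$ and multiply its output by $L$. Then
\[
\E\,\mathrm{TV}(\widehat P,P)\le C(\log n)^C\,n^{-\frac s{2s+D}},\qquad C=C(D,s,K).
\]
\end{corollary}

Finally, removing the geometric assumptions does not require Gibbs sampling.

\begin{theorem}[Exact minimization]\label{thm:erm}
Fix $D$. For each dyadic interval $I=[2^j,2^{j+1})\subset[t_0,T]$, let $\theta_I$ minimize
\[
\lambda\sum_{i:\,t_i\in I}|Z_i-F_\theta(\xi_i)|^2+5|\theta|\log n,
\]
and use $F_{\theta_I}$ for $t\in I$ in Step 3. Then for each $\gamma\in(0,1]$ we have $\E\,\W_\gamma(\widehat P,P)\le C(\log n)^Cr_n$, uniformly over those $P\in\cG$ whose latent density satisfies $f\ge1/K$.
\end{theorem}

The last three results are proved in Appendices \ref{app:rates} and \ref{app:erm}.

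\section{Proof Overview}\label{sec:over}

\subsection{Proof sketch of Theorem \ref{thm:score}}

\textbf{Editing the network.} Append to every network the same block, which moves each output coordinate toward $G$ by at most $\eta$. This operation is injective and adds a fixed amount to the penalty. So on average under the Gibbs distribution, it cannot reduce the training loss by much more than the size of the block.

To pass to the population loss, we remove one observation. This changes the expected gain of the edit at that observation by a covariance under the Gibbs distribution. The covariance is a small fraction of the local error that we want to bound, and can be absorbed.

\textbf{Computing singular scores.} The score of a sum of patches is built from integrals $\int_{[0,1]^k}we^{-R}$, where $w$ and $R$ are polynomials whose coefficients depend on $(x,t)$. At small noise the coefficients are huge and the minima of $R$ may be degenerate, so Laplace's method does not apply uniformly.

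We instead replace $e^{-R}$ by a sum of rational functions. By theorems of subanalytic geometry, the integral of a rational function of bounded degree is given by \emph{one finite formula} in its coefficients. The formula uses arithmetic, roots, logarithms and convergent power series. It can be evaluated to $\ell$ bits with $\ell^{O(1)}$ operations outside a small set, and a random perturbation avoids that set.

\subsection{Proof sketch of Theorem \ref{thm:main}}

\textbf{From scores to samples.} Let $u(t,x)$ be the expected value of a test function when the learned sampler starts from $x$ at noise level $t$. Up to boundary terms, the sampling error is $\iint\langle\hat s_t-s_t,\nabla u\rangle p_t$. The remaining part of the sampler moves a point by about $\sqrt t$, and its noise smooths on a comparable scale. This gives $|\nabla u|\lesssim B^2t^{(\gamma-1)/2}$.

\textbf{Choosing the patches.} Let $h=n^{-1/(2a+d)}$. For $\sqrt t\le h$ we use Taylor polynomials of $f$ and $g$. For $\sqrt t>h$ we use coarser Taylor patches and add a few atoms to each, so that the error has vanishing moments.

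\section{Discussions}\label{sec:disc}

\textbf{Computation.} The results are statistical. As with empirical risk minimization over sparse networks, we do not claim that Step 2 can be performed efficiently. We also analyze the sampler in continuous time. Since the learned drift is bounded, a time-randomized Euler scheme converges to it in total variation (Bencheikh and Jourdain, 2022), but we have not tracked the number of steps.

\textbf{Logarithmic factors.} The exponent $C(k)$ comes from quantifier elimination and is not explicit. For $d\le2\gamma$ our logarithmic exponent also depends on $D$.

\textbf{Future works.} We do not know whether an exact minimizer over generic networks attains the rate of Theorem \ref{thm:main} when the latent density vanishes. It would also be valuable to prove Theorem \ref{thm:local} for continuous weights, where Gibbs distributions are stationary laws of noisy gradient descent.

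\section{Conclusion}\label{sec:conc}

One ReLU network, drawn from the Gibbs distribution of the ordinary denoising loss, yields a diffusion model that is nearly minimax over all H\"older latent-variable classes and all H\"older transport costs. It needs no density lower bound, no regularity of the support, and no knowledge of smoothness or intrinsic dimension.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Adleman, L. (1978). Two theorems on random polynomial time. \emph{FOCS}.

Azangulov, I., Deligiannidis, G., Rousseau, J. (2024). Convergence of diffusion models under the manifold hypothesis in high-dimensions. arXiv:2409.18804.

Barron, A. (1991). Complexity regularization with application to artificial neural networks. In \emph{Nonparametric Functional Estimation and Related Topics}.

Bartlett, P., Maiorov, V., Meir, R. (1998). Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Comput.} 10.

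Bencheikh, O., Jourdain, B. (2022). Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. \emph{SIAM J. Numer. Anal.} 60.

B\l asiok, J., Gopalan, P., Hu, L., Kalai, A., Nakkiran, P. (2024). Loss minimization yields multicalibration for large neural networks. \emph{ITCS}.

Bousquet, O., Elisseeff, A. (2002). Stability and generalization. \emph{JMLR} 2.

Chakraborty, S., Berthet, Q., Bartlett, P. (2026). Generalization properties of score-matching diffusion models for intrinsically low-dimensional data. arXiv:2603.03700.

Cluckers, R., Miller, D. (2011). Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.} 156.

Cody, W., Meinardus, G., Varga, R. (1969). Chebyshev rational approximations to $e^{-x}$ in $[0,+\infty)$ and applications to heat-conduction problems. \emph{J. Approx. Theory} 2.

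Comte, G., Lion, J.-M., Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44.

Dalalyan, A., Tsybakov, A. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} 72.

Denef, J., van den Dries, L. (1988). $p$-adic and real subanalytic sets. \emph{Ann. Math.} 128.

Dou, Z., Kotekal, S., Xu, Z., Zhou, H. (2024). From optimal score matching to optimal sampling. arXiv:2409.07032.

van den Dries, L. (1986). A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15.

van den Dries, L., Macintyre, A., Marker, D. (1994). The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. Math.} 140.

Dupont, T., Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. \emph{Math. Comp.} 34.

Fu, G., Lee, W. S. (2025). Approximation and generalization abilities of score-based neural network generative models for sub-Gaussian distributions. Preprint.

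Fu, G., Suzuki, T., Lee, W. S., Nitanda, A. (2026). Intrinsic Wasserstein rates for score-based generative models on smooth manifolds. arXiv:2605.15822.

Gao, Y., Jiao, Y. (2026). Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145.

Ghosal, S., van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29.

Giapitzakis, G., Moitra, A., Risteski, A., Rohatgi, D. (2026). Error accumulation in reverse diffusion with an imperfect score: beyond path-space analyses. arXiv:2611.23617.

Ho, J., Jain, A., Abbeel, P. (2020). Denoising diffusion probabilistic models. \emph{NeurIPS}.

Kinn, C., Petersen, P. (2026). Fast approximation and learning of binary classification tasks in o-minimal structures using ReLU neural networks. arXiv:2607.01266.

Lee, J., Kwon, H. K., Chae, M. (2022). Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks. arXiv:2202.02890.

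Mimikos-Stamatopoulos, N., Zhang, B., Katsoulakis, M. (2024). Score-based generative models are provably robust: an uncertainty quantification perspective. \emph{NeurIPS}.

Oko, K., Akiyama, S., Suzuki, T. (2023). Diffusion models are minimax optimal distribution estimators. \emph{ICML}.

Ro\v ckov\'a, V., Rousseau, J. (2024). Ideal Bayesian spatial adaptation. \emph{JASA} 119.

Song, Y., Sohl-Dickstein, J., Kingma, D., Kumar, A., Ermon, S., Poole, B. (2021). Score-based generative modeling through stochastic differential equations. \emph{ICLR}.

Steffen, M., Trabs, M. (2022). A PAC-Bayes oracle inequality for sparse neural networks. arXiv:2204.12392.

St\'ephanovitch, A., Aamari, E., Levrard, C. (2024). Wasserstein generative adversarial networks are minimax optimal distribution estimators. \emph{Ann. Statist.} 52.

St\'ephanovitch, A., Aamari, E., Levrard, C. (2025). Generalization bounds for score-based generative models: a synthetic proof. Preprint.

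Tang, R., Yang, Y. (2023). Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. \emph{Ann. Statist.} 51.

Tang, R., Yang, Y. (2024). Adaptivity of diffusion models to manifold structures. \emph{AISTATS}.

Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Verd\'u, S. (2010). Mismatched estimation and relative entropy. \emph{IEEE Trans. Inform. Theory} 56.

Yakovlev, K., Puchkin, N. (2025). Generalization error bound for denoising score matching under relaxed manifold assumption. \emph{COLT}.

Yu, Y., Yu, L. (2026). Diffusion models with heavy-tailed targets: score estimation and sampling guarantees. arXiv:2601.06715.

Zhang, K., Yin, C. H., Liang, F., Liu, J. (2024). Minimax optimality of score-based diffusion models: beyond the density lower bound assumptions. \emph{ICML}. arXiv:2402.15602.
\par}

\appendix

\section{Proof of Theorem \ref{thm:local}}\label{app:local}

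The left side is at most $4DL^2$, so we may assume $S\le n$. Note that $S\ge D$. Let $\pi$ be the Gibbs distribution, and write $\langle\cdot\rangle_\pi$ for the average over $\theta\sim\pi$. As functions of the covariate, define
\[
u_\theta=F_\theta-G,\qquad v_\theta=\clip_\eta(u_\theta),\qquad h_\theta=H_\eta(u_\theta)=u_\theta\cdot v_\theta.
\]
Then $h_\theta\ge|v_\theta|^2$.

\textbf{Step 1: the edit.} For scalars, $\clip_\eta(u)=(u+\eta)_+-(u-\eta)_+-\eta$. Consider the word $\omega$ that clips the preceding $D$ units to $[-L,L]$, computes $G$ and $\eta$, and then outputs $F_\theta-v_\theta$. Its length is at most $CS$, so its offsets are at most $CS+D\le n^2$. Because addresses are relative, $\omega$ does not depend on $\theta$.

Each coordinate of $F_\theta-v_\theta$ lies between those of $F_\theta$ and $G$, so the final clipping has no effect. The concatenation $\theta\omega$ therefore satisfies $F_{\theta\omega}=F_\theta-v_\theta$. Put $\kappa=5|\omega|\log n$ and
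\[
\Delta_{\theta,i}=|Y_i-F_\theta(\xi_i)|^2-|Y_i-F_{\theta\omega}(\xi_i)|^2.
\]
Since $\theta\mapsto\theta\omega$ is injective,
\[
1\ge\sum_\theta\pi(\theta\omega)=\Big\langle\exp\Big(-\kappa+\lambda\sum_i\Delta_{\theta,i}\Big)\Big\rangle_\pi.
\]
Jensen's inequality and exchangeability of the observations give
\begin{equation}\label{eq:edit}
\E\langle\Delta_{\theta,1}\rangle_\pi\le\frac\kappa{\lambda n}.
\end{equation}

\textbf{Step 2: removing one observation.} From now on, evaluate all functions at $\xi_1$. Set $\psi_\theta=(G-Y_1)\cdot v_\theta$. Then
\begin{equation}\label{eq:delta}
\Delta_{\theta,1}=2(F_\theta-Y_1)\cdot v_\theta-|v_\theta|^2\ge h_\theta+2\psi_\theta.
\end{equation}
Let $\pi^-$ be the Gibbs distribution built from observations $2,\dots,n$, with averages $\langle\cdot\rangle_-$. Let $\ell_\theta=|Y_1-F_\theta|^2$ and $\epsilon=1/40$. Then $0\le\lambda\ell_\theta\le\epsilon$, and
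\begin{equation}\label{eq:ratio}
\frac{\pi(\theta)}{\pi^-(\theta)}=\frac{e^{-\lambda\ell_\theta}}{\langle e^{-\lambda\ell}\rangle_-}\in[e^{-\epsilon},e^\epsilon].
\end{equation}
Thus $\langle\psi\rangle_\pi-\langle\psi\rangle_-$ is the covariance of $\psi$ and $e^{-\lambda\ell}$ under $\pi^-$, divided by $\langle e^{-\lambda\ell}\rangle_-$. With independent $\theta,\vartheta\sim\pi^-$, we get
\[
|\langle\psi\rangle_\pi-\langle\psi\rangle_-|\le\frac{\lambda e^\epsilon}2\big\langle|\psi_\theta-\psi_\vartheta|\,|\ell_\theta-\ell_\vartheta|\big\rangle_-.
\]
The two factors satisfy
\[
|\psi_\theta-\psi_\vartheta|\le2L(|v_\theta|_1+|v_\vartheta|_1),\qquad|\ell_\theta-\ell_\vartheta|\le4L(|u_\theta|_1+|u_\vartheta|_1).
\]
The $2D$ absolute coordinates of $(v_\theta,v_\vartheta)$ are obtained from those of $(u_\theta,u_\vartheta)$ by the increasing map $y\mapsto y\wedge\eta$. Chebyshev's sum inequality therefore gives
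\[
(|v_\theta|_1+|v_\vartheta|_1)(|u_\theta|_1+|u_\vartheta|_1)\le2D(h_\theta+h_\vartheta).
\]
Consequently
\[
|\langle\psi\rangle_\pi-\langle\psi\rangle_-|\le16\lambda DL^2e^\epsilon\langle h\rangle_-=\tfrac1{10}e^\epsilon\langle h\rangle_-.
\]
Since $e^{-\epsilon}-e^\epsilon/5\ge3/4$, equations \eqref{eq:delta} and \eqref{eq:ratio} yield
\begin{equation}\label{eq:loo}
\langle\Delta_{\theta,1}\rangle_\pi\ge\tfrac34\langle h\rangle_-+2\langle\psi\rangle_-.
\end{equation}

\textbf{Step 3: averaging.} The measure $\pi^-$ is independent of $(\xi_1,Y_1)$. Hence $\E\langle\psi\rangle_-=\E\langle(G-\bar m)\cdot v_\theta\rangle_-$. For real $y,v$ with $|v|\le\eta$, we have both $2|yv|\le v^2/4+4y^2$ and $2|yv|\le2\eta|y|$. It follows that
\[
2|(G-\bar m)\cdot v_\theta|\le h_\theta/4+4H_\eta(G-\bar m).
\]
Combining this with \eqref{eq:edit} and \eqref{eq:loo},
\[
\E\langle h\rangle_-\le8\,\E H_\eta(G-\bar m)+\frac{2\kappa}{\lambda n}.
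\]
The left side is unchanged if $h_\theta$ is evaluated at the fresh point $\xi$. We may then replace $\pi^-$ by $\pi$ at the cost of a factor $e^\epsilon$, by \eqref{eq:ratio}.

Finally, $H_\eta(u+u')\le4H_\eta(u)+4H_\eta(u')$, because $y\mapsto\min\{y^2,\eta y\}$ is increasing on $[0,\infty)$ and at most quadruples when $y$ doubles. Since $32e^\epsilon+4\le37$, the theorem follows.\qed

\section{Proof of Proposition \ref{prop:approx}}\label{app:approx}

We first build Boolean circuits and then convert them into networks. Circuits have AND and NOT gates and operate on fixed-point binary numbers. Any real constant may be hardwired to finite precision. Comparison, addition, multiplication and division of $\ell$-bit numbers take $\ell^{O(1)}$ gates.

\subsection{Facts from Subanalytic Geometry}

A \emph{restricted analytic function} equals a power series on $[-1,1]^j$ and vanishes elsewhere, where the series converges on a neighborhood of that cube. A function is \emph{globally subanalytic} if it is definable in the real ordered field expanded by these functions. We shorten this to \emph{subanalytic}. The class contains all semialgebraic functions and is closed under composition.

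A function is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. A \emph{term} is a finite composition of coordinates, real constants, sums, products, reciprocals, integer roots and restricted analytic functions. Here $0^{-1}=0$, and roots of negative numbers are $0$. Terms are subanalytic.

We use three published results.
\begin{enumerate}
\item[(F1)] For every subanalytic $F:\R^j\to\R$ there is a finite partition of $\R^j$, defined by sign conditions on terms, on each piece of which $F$ equals a term (Denef and van den Dries, 1988; van den Dries, Macintyre and Marker, 1994, Corollary 2.15).
\item[(F2)] If $F(y,z)$ is subanalytic and integrable in $z$ for every $y$, then $y\mapsto\int F(y,z)\,\mathrm dz$ is constructible (Comte et al., 2000; Cluckers and Miller, 2011, Theorem 1.3).
\item[(F3)] A subanalytic function of one variable is given on some interval $(0,\delta_0)$ by a convergent Puiseux series with finitely many negative powers (van den Dries, 1986).
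\end{enumerate}
Since $\one_{\{u>0\}}=\sqrt u\,(\sqrt u)^{-1}$, (F1) shows that every subanalytic function is a single term.

\begin{lemma}\label{lem:small}
If $F:\R^j\to\R$ is subanalytic, there is $c>0$ such that, for all small $\delta$, the set
\[
\{y\in[-1,1]^j:\ 0<|F(y)|<\delta\ \text{ or }\ |F(y)|>1/\delta\}
\]
has volume at most $\delta^c$.
\end{lemma}

\begin{proof}
These sets decrease to the empty set as $\delta\downarrow0$, so their volume $V(\delta)$ tends to $0$. By (F2), $V$ is constructible. By (F3), near $0$ it is a polynomial in $\log\delta$ whose coefficients are Puiseux series. Unless it vanishes near $0$, it is therefore asymptotic to a nonzero multiple of $\delta^\rho|\log\delta|^i$ with $i\ge0$. Convergence to $0$ forces $\rho>0$.
\end{proof}

Call $F:[-1,1]^j\to\R$ \emph{cheap} if there is $C$ with the following property. For every $\ell\ge2$ there are a set $E$ of volume at most $2^{-\ell}$, an integer $\ell'\le\ell^C$, and a circuit with at most $\ell^C$ gates. Whenever $y\notin E$ and $\tilde y\in(2^{-\ell'}\mathbb Z)^j$ satisfies $|\tilde y-y|_\infty\le2^{-\ell'}$, the output of the circuit on $\tilde y$ is within $2^{-\ell}$ of $F(y)$. The precision $\ell'$ can always be increased, since a circuit can round its input.

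\begin{lemma}\label{lem:cheap}
Every constructible function is cheap on $[-1,1]^j$.
\end{lemma}

\begin{proof}
We first treat terms, by induction. Constants and coordinates are cheap. Let $F=\Phi(F_1,\dots,F_r)$, where $\Phi$ is a basic operation and the $F_i$ are cheap terms.

By Lemma \ref{lem:small}, outside a set of volume $2^{-\ell-1}$, each of the numbers $F_i$ and $F_i\pm1$ is either zero or has modulus in $[2^{-C\ell},2^{C\ell}]$. Compute each $F_i$ within $2^{-C'\ell}$, with $C'$ large. The new exceptional sets have total volume at most $2^{-\ell-1}$. Elsewhere, the computed values determine exactly whether each of $F_i$ and $F_i\pm1$ is positive, negative or zero. The circuit thus knows which case in the definition of $\Phi$ applies.

In each case, $\Phi$ is $2^{O(\ell)}$-Lipschitz on the relevant range, with an implied constant independent of $C'$. It can be evaluated there within $2^{-\ell-1}$ using $\ell^{O(1)}$ gates. For arithmetic this is standard, and for roots we use bisection. For a restricted analytic function, we project the computed argument onto the cube and use the Taylor polynomial of degree $O(\ell)$, whose error is geometrically small. So $F$ is cheap, and by (F1) every subanalytic function is cheap.

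The same argument applies to the logarithm of a positive subanalytic function: extract a power of two and use the Taylor series. Finally, all factors of a constructible function are bounded by $2^{C\ell}$ outside a set of volume $2^{-\ell-1}$. Their sums of products are therefore cheap.
\end{proof}

\subsection{Exponential Integrals}

\begin{lemma}\label{lem:int}
For each $k$ there is $C$ such that, for every $\ell\ge2$, some circuit with at most $\ell^C$ gates does the following. Its input is a pair of polynomials $w,R$ in $k$ variables, of degree at most $2k$, with coefficients in $2^{-\ell}\mathbb Z\cap[-2^\ell,2^\ell]$. Whenever $R\ge-1$ on $[0,1]^k$, its output is within $2^{-\ell}$ of $\int_{[0,1]^k}we^{-R}\,\mathrm dz$.
\end{lemma}

\begin{proof}
Replacing $R$ by $R+1$, multiplying the result by $e$, and increasing $\ell$ by a constant, we may assume $R\ge0$. Constants depend only on $k$.

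\textbf{Step 1: rational approximation.} Let $e_M(r)=\sum_{i\le M}r^i/i!$. For $i\ge M$, the coefficient of $r^i/i!$ in $e^re_M(r)$ is $\sum_{l\le M}\binom il\ge2^M$. Hence $e^r-e_M(r)\le2^{-M}e^re_M(r)$ for $r\ge0$. This is the bound of Cody et al.\ (1969):
\[
0\le1/e_M(r)-e^{-r}\le2^{-M}\qquad(r\ge0).
\]
Since $|w|\le C2^\ell$, for some $M=O(\ell)$ it suffices to compute $\int w/e_M(R)$ within $2^{-\ell-1}$.

By the Enestr\"om--Kakeya theorem, each root $\zeta$ of $e_M$ satisfies $1\le|\zeta|\le M$. At a root, $e_M'(\zeta)=-\zeta^M/M!$. So the roots are simple, and $c_\zeta=1/e_M'(\zeta)$ satisfies $|c_\zeta|\le M!$. For $r\in[0,M+1]$,
\[
1\le|e_M(r)-e_M(\zeta)|\le e^{M+1}|r-\zeta|.
\]
Thus $|r-\zeta|\ge e^{-M-1}$ for every $r\ge0$. Partial fractions give
\[
\frac w{e_M(R)}=\sum_\zeta\frac{A_\zeta}{B_\zeta},\qquad A_\zeta=w\operatorname{Re}\big(c_\zeta(R-\bar\zeta)\big),\qquad B_\zeta=|R-\zeta|^2.
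\]
These are real polynomials of degree at most $4k$. After dividing both by $2^{C\ell^2}$, their coefficients lie in $[-1/2,1/2]$, and $B_\zeta\ge2^{-C_1\ell^2}$ on the cube. The coefficients can be computed from the input to any polynomial number of bits by a circuit of polynomial size.

\textbf{Step 2: one fixed function.} Let $y\in\R^j$ list the coefficients of two polynomials $A,B$ in $k$ variables of degree at most $4k$. Define $\Psi(y)=\int_{[0,1]^k}A/B$ if $B>0$ on the cube, and $\Psi(y)=0$ otherwise. The integrand, extended by zero, is semialgebraic in $(y,z)$ and integrable in $z$. By (F2) and Lemma \ref{lem:cheap}, $\Psi$ is cheap. Both $j$ and $\Psi$ depend only on $k$. It remains to compute $\sum_\zeta\Psi(y_\zeta)$, where $y_\zeta$ lists the scaled coefficients of $(A_\zeta,B_\zeta)$.

\textbf{Step 3: avoiding the exceptional set.} Let $v$ be uniform on $[-\delta,\delta]^j$, where $\delta=2^{-C_2\ell^2}$. For large $C_2$, the lower bound on $B_\zeta$ gives
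\[
|\Psi(y_\zeta+v)-\Psi(y_\zeta)|\le C\delta\,2^{2C_1\ell^2}\le2^{-\ell-2}/M.
\]
Take the circuit for $\Psi$ with accuracy parameter $\ell_1=C_3\ell^2$, and apply it to approximations of the points $y_\zeta+v$. The probability that any of these points is exceptional is at most $M2^{-\ell_1}(2\delta)^{-j}$. For large $C_3$ this is at most $1/4$, and $M2^{-\ell_1}\le2^{-\ell-2}$. So for each admissible input, the answer has the required accuracy with probability at least $3/4$.

There are at most $2^{C\ell}$ inputs. By Hoeffding's inequality, the median of $O(\ell)$ independent repetitions fails on a given input with probability less than $2^{-C\ell}$. Some fixed choice of the shifts therefore works for all admissible inputs, as in Adleman (1978). We hardwire those shifts.
\end{proof}

\subsection{Construction of the Network}

Gaussian tail bounds give
\begin{equation}\label{eq:tail}
\Pr\Big(\max_{i\le n}|Z_i|_\infty>L\Big)+\E|Z-\clip_LZ|_1+\E|Z-\clip_LZ|^2\le1/n.
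\end{equation}
Put $\tilde m=\clip_Lm$ and $\bar m=\E[\clip_LZ\mid\xi]$. By Jensen's inequality, both are within $1/n$ of $m$ in $\E|\cdot|_1$ and in $\E|\cdot|^2$. Below, constants depend only on $k$, and we use $N,D\le n\le2^L$.

\textbf{Step 1: removing the ambient dimension.} Write $Q=\sum_{j\le N}(q_j)_\#(w_j\,\mathrm dz)$ and $Q_t=Q*\phi_t$. By equivalence of norms on polynomials, all coefficients of $q_j$ and $w_j$ have norm at most $Cn$. Let $\mathcal V_j\subset\R^D$ be the span of the coefficients of $q_j$. Its dimension $d_j$ is at most $\binom{2k}k$. Let the columns of $U_j$ be an orthonormal basis of $\mathcal V_j$, and set
\[
y_j=U_j^\top x,\qquad\Lambda=\max_j|y_j|^2,\qquad R_j(z)=\frac{\Lambda-|y_j|^2+|y_j-U_j^\top q_j(z)|^2}{2t}\ge0.
\]
Since $|x-q_j(z)|^2=|x|^2-\Lambda+2tR_j(z)$, we have $Q_t=\mathsf E\mathsf A$ and $-\sqrt t\,\nabla Q_t=\mathsf E\mathsf V$, where
\[
\mathsf A=\sum_j\int w_je^{-R_j}\,\mathrm dz,\qquad\mathsf V=\sum_j\int\frac{x-q_j}{\sqrt t}\,w_je^{-R_j}\,\mathrm dz,
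\]
\[
\mathsf E=(2\pi t)^{-D/2}e^{-(|x|^2-\Lambda)/2t}=\max_j\,(2\pi t)^{-D/2}e^{-\operatorname{dist}(x,\mathcal V_j)^2/2t}.
\]
Let $\Omega=\{|x|_\infty<2^L\}$. Integrating first over $\mathcal V_j^\perp$ gives, for $t\in[t_0,T]$,
\[
\int_\Omega\mathsf E\,\mathrm dx\le\sum_j(2\pi t)^{-d_j/2}\big(2^{L+1}\sqrt D\big)^{d_j}\le2^{CL}.
\]
Choose $\epsilon=2^{-C'L}$ so that $\epsilon\int_\Omega\mathsf E\le1/n$ for all such $t$.

\textbf{Step 2: the circuit.} On $\Omega\times[t_0,T]$, the functions $\mathsf A$, $\mathsf V$ and the coefficients of $R_j$ are bounded by $2^{CL}$ and are $2^{CL}$-Lipschitz. Expand $q_j$ in monomials. Then $\mathsf A$ and $\mathsf V$ require $O(ND)$ arithmetic operations and comparisons, and $O(N)$ integrals $\int z^\nu w_je^{-R_j}$ with $|\nu|\le k$.

Carry out the arithmetic with a sufficiently large multiple of $L$ bits. The rounded $R_j$ are at least $-1$, and on this range the integrals are $2^{CL}$-Lipschitz in the coefficients. By Lemma \ref{lem:int}, a circuit with $NDL^C$ gates therefore reads $O(L)$ bits of each input coordinate and computes $\widetilde{\mathsf A},\widetilde{\mathsf V}$ with
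\[
|\widetilde{\mathsf A}-\mathsf A|\le\epsilon,\qquad|\widetilde{\mathsf V}-\mathsf V|_\infty\le\epsilon.
\]
It then outputs $G^\circ=\clip_L\big(\widetilde{\mathsf V}/(\widetilde{\mathsf A}\vee\epsilon)\big)$ within $1/n$ in each coordinate.

\textbf{Step 3: the network.} On bits, NOT is $1-u$ and AND is $(u+v-1)_+$. Multiplication by $2^{\pm i}$ takes a chain of $i$ edges. Thus gates, and the conversion of output bits to numbers, are implemented exactly.

We read the input by bit extraction (Bartlett et al., 1998). Rescale a coordinate to $y\in[0,1)$. For $\delta$ a power of two, its leading bit equals
\[
b=\big(\delta^{-1}(y-\tfrac12)+1\big)_+-\big(\delta^{-1}(y-\tfrac12)\big)_+
\]
unless $y\in(\frac12-\delta,\frac12)$. Iterating with $2y-b$ gives the first $i$ bits exactly, unless $y$ is within $\delta$ of $2^{-i}\mathbb Z$. Each rescaled coordinate of $\xi$ has density at most $2^{CL}$, and we need $i=O(L)$ bits. So with $\delta=2^{-C''L}$, extraction fails on $\Omega$ with probability at most $1/n$. Also $\Pr(x\notin\Omega)\le1/n$ by \eqref{eq:tail}.

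We obtain a network of size at most $NDL^C\le n$, so the restriction on offsets is satisfied. Its clipped output $G$ has $|G-G^\circ|_\infty\le1/n$ outside an event of probability $2/n$.

\textbf{Step 4: the error.} For numbers $p,p'>0$, $v\in\R$ and $|\mu|\le L$,
\begin{equation}\label{eq:ratioerr}
p\,|\clip_L(v/p')-\mu|\le|v-p\mu|+3L|p'-p|.
\end{equation}
Indeed, replacing $p$ by $p'$ on the left costs at most $2L|p'-p|$, and
\[
p'|\clip_L(v/p')-\mu|\le|v-p'\mu|\le|v-p\mu|+L|p'-p|.
\]
Apply \eqref{eq:ratioerr} on $\Omega$ with $p=p_t(x)$, $p'=\mathsf E(\widetilde{\mathsf A}\vee\epsilon)$, $v=\mathsf E\widetilde{\mathsf V}_i$ and $\mu=\tilde m_i$. By \eqref{eq:m} and $p_t>0$,
\[
|p'-p|\le|Q_t-p_t|+2\epsilon\mathsf E,\qquad|v-p\mu|\le\sqrt t\,|\partial_i(Q_t-p_t)|+\epsilon\mathsf E+p_t|m_i-\tilde m_i|.
\]
Put $\Delta=\|(P-Q)*\phi_{\tau/2}\|_1$. For $t\ge\tau$, Young's inequality gives
\[
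\|Q_t-p_t\|_1\le\Delta,\qquad\sqrt t\,\|\partial_i(Q_t-p_t)\|_1\le\sqrt t\,\|\partial_i\phi_{t-\tau/2}\|_1\,\Delta\le2\Delta.
\]
Integrate over $\Omega$, sum over $i\le D$, and average over $t$. The exceptional event of Step 3 adds at most $4DL/n$, rounding adds $D/n$, and replacing $\tilde m$ by $m$ adds $1/n$. This proves the proposition.\qed

\section{Proof of Theorem \ref{thm:score}}\label{app:score}

The variable $t$ has density $(2Lt\log2)^{-1}$ on $[t_0,T]$. By \eqref{eq:m}, the quantity to be bounded is therefore at most
\[
2L\,\E\big[\one_{\{t\ge\tau\}}|F_{\hat\theta}(\xi)-m(\xi)|_1\big].
\]
Fix $N$ and $Q\in\cQ_k(N)$. The display is at most $4DL^2$, so the desired bound is trivial if the size condition of Proposition \ref{prop:approx} fails. Otherwise let $G$ be the network from that proposition.

Set $Y_i=\clip_LZ_i$. By \eqref{eq:tail}, the Gibbs distributions built from the $Y_i$ and from the $Z_i$ coincide with probability at least $1-1/n$. So we may train with the $Y_i$, and replace $m$ by $\bar m$, at a cost of $CDL^2/n$.

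Let $\tau'\in(\tau/2,\tau]$ be a power of two, and put $b(t)=\min\{1,(2t/\tau'-1)_+\}$. Then $\one_{\{t\ge\tau\}}\le b(t)\le\one_{\{t\ge\tau/4\}}$. Let $\eta_0$ be a power of two within a factor $2$ of $\sqrt{ND/n}$. The function $\eta=\eta_0b(t)$ is computed by a network of size $O(L)$. Since
\[
\eta|u|_1-D\eta^2\le H_\eta(u)\le\eta|u|_1,
\]
Theorem \ref{thm:local} gives
\[
\E\big[b(t)|F_{\hat\theta}-\bar m|_1\big]\le37\,\E\big[b(t)|G-\bar m|_1\big]+D\eta_0+\frac{ND^2L^C}{n\eta_0}.
\]
By Proposition \ref{prop:approx}, the first term on the right is at most $CDL(\|(P-Q)*\phi_{\tau/8}\|_1+1/n)$. The other two sum to at most $D^{3/2}L^C\sqrt{N/n}$. Take the infimum over $N$ and $Q$.\qed

\section{Proofs of Proposition \ref{prop:stab} and Theorem \ref{thm:oracle}}\label{app:stab}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $\chi$ be a test function for $\W_\gamma$, and put $\chi_0=\chi\circ\Pi-\chi(0)$. Then $\chi_0$ is also a test function, and $|\chi_0|\le1$. Define
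\[
u(t,x)=\E[\chi_0(\widehat{\mathbf Y}_T)\mid\widehat{\mathbf Y}_{T-t}=x].
\]
For $t\le t_0$ we have $u(t)=\phi_t*\chi_0$. On $[t_0,T]$, the function $u$ solves
\[
\partial_tu=\tfrac12\Delta u+\hat s_t\cdot\nabla u.
\]
The datum $u(t_0)$ has bounded derivatives of all orders, and the drift is bounded and Lipschitz on each dyadic interval. By standard parabolic theory, $u$ is a classical solution on each interval, with bounded first and second spatial derivatives. We use this only qualitatively.

\textbf{Step 1: the gradient bound.} Starting at noise level $t$, the expected remaining displacement is at most $2B\sqrt t+\sqrt{Dt}\le3B\sqrt t$. Hence
\[
\|u(t)-\chi_0\|_\infty\le(3B\sqrt t)^\gamma.
\]
For a unit vector $v$ and a bounded function $\psi$, we have $\partial_v(\phi_\delta*\psi)(x)=\delta^{-1/2}\E[(Z\cdot v)\psi(x+\sqrt\delta Z)]$. It follows that
\begin{equation}\label{eq:heat}
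\|\nabla\phi_\delta*\psi\|_\infty\le\delta^{-1/2}\|\psi\|_\infty,\qquad\|\nabla\phi_\delta*\chi_0\|_\infty\le\delta^{(\gamma-1)/2}.
\end{equation}
For the second bound, subtract $\chi_0(x+\sqrt\delta(Z-(Z\cdot v)v))$, which is independent of $Z\cdot v$, and use $\E|Z\cdot v|^{1+\gamma}\le1$.

Let $M=\sup_{0<t\le T}t^{(1-\gamma)/2}\|\nabla u(t)\|_\infty$. It is finite by \eqref{eq:heat} and the regularity noted above. With $\delta=t/(64B^2)$, Duhamel's formula reads
\[
u(t)=\phi_\delta*\chi_0+\phi_\delta*(u(t-\delta)-\chi_0)+\int_{t-\delta}^t\phi_{t-r}*(\hat s_r\cdot\nabla u(r))\,\mathrm dr.
\]
Using \eqref{eq:heat} and $r\ge t/2$, we obtain
\begin{align*}
\|\nabla u(t)\|_\infty&\le\delta^{(\gamma-1)/2}+\delta^{-1/2}(3B\sqrt t)^\gamma+2\sqrt\delta\cdot2BM\,t^{\gamma/2-1}\\
&\le(32B^2+M/2)\,t^{(\gamma-1)/2}.
\end{align*}
Thus $M\le64B^2$. The same argument applies with $\gamma=0$ to $\chi_0/2$. Together the two bounds give
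\begin{equation}\label{eq:grad}
\|\nabla u(t)\|_\infty\le128B^2(t\wedge1)^{\gamma/2}\,t^{-1/2}.
\end{equation}

\textbf{Step 2: duality.} Since $\partial_tp_t=\frac12\Delta p_t$, integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\int u(t)p_t=\int(\hat s_t-s_t)\cdot\nabla u(t)\,p_t.
\]
At the lower endpoint, $\int u(t_0)p_{t_0}=\int\chi_0p_{2t_0}$. This is within $\W_\gamma(p_{2t_0},P)$ of $\int\chi\,\mathrm dP-\chi(0)$.

At the upper endpoint, $\int u(T)\phi_T=\int\chi\,\mathrm d\widehat P-\chi(0)$. Moreover $|u|\le1$ and $\|p_T-\phi_T\|_1\le\E|X|/\sqrt T\le T^{-1/2}$. Integrate over $[t_0,T]$, apply \eqref{eq:grad}, and take the supremum over $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Apply Proposition \ref{prop:stab} with $B=L\sqrt D$. Split its integral into $[1,T]$ and the $L$ dyadic intervals in $[t_0,1]$. On the piece with left endpoint $\tau$, we have $(t\wedge1)^{\gamma/2}\le4(\tau/8)^{\gamma/2}$. Apply Theorem \ref{thm:score} to each piece. The term $T^{-1/2}$ is absorbed because $\cE_k(P,1)\ge n^{-1/2}$.
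\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sob}}\label{app:rates}

The losses are bounded, so in the upper bounds we may assume that $n$ exceeds any constant of the allowed type. We write $\sigma=\sqrt t$.

\subsection{Approximation by Patches}

Part (b) below adapts the moment matching used for Gaussian mixtures by Ghosal and van der Vaart (2001).

\begin{lemma}\label{lem:patch}
Let $P\in\cG$ and $k=\max\{d,\lceil\alpha\rceil,\lceil\beta\rceil\}$. There is $C_0=C_0(d,\alpha,\beta,K)\ge1$ such that the following hold for $n\ge C_0$, $r\in(0,1]$ and $t>0$.
\begin{enumerate}
\item[(a)] Some $Q\in\cQ_k(N)$ with $N\le C_0r^{-d}$ satisfies $\|(P-Q)*\phi_t\|_1\le C_0(r^\alpha+r^\beta/\sigma)$.
\item[(b)] For every integer $J\ge1$, some $Q\in\cQ_k(N)$ with $N\le C_0r^{-d}\binom{D+J-1}D$ satisfies
\[
\|(P-Q)*\phi_t\|_1\le C_0r^a(C_0r/\sigma)^J.
\]
\end{enumerate}
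\end{lemma}

\begin{proof}
Partition $[0,1]^d$ into $\lceil1/r\rceil^d$ equal cubes. On a cube $A$ with center $z_A$, let $w$ and $q$ be the Taylor polynomials of $f$ and $g$ at $z_A$. Then $|f-w|\le Cr^\alpha$ and $|g-q|\le Cr^\beta$ on $A$. After an affine change of variables, $q_\#(w\one_A\,\mathrm dz)$ is a $k$-patch. Its error is
\[
g_\#(f\one_A\,\mathrm dz)-q_\#(w\one_A\,\mathrm dz)=\int_A\nu_z\,\mathrm dz,\qquad\nu_z=f(z)\delta_{g(z)}-w(z)\delta_{q(z)}.
\]
Since $\beta\ge1$, all these $\nu_z$ are supported in a ball $B_A$ of radius $Cr$ about $g(z_A)$. For smooth $\psi$,
\begin{equation}\label{eq:nu}
|\nu_z(\psi)|\le Cr^\alpha\sup_{B_A}|\psi|+Cr^\beta\sup_{B_A}|\nabla\psi|.
\end{equation}
By duality it suffices to test $P-Q$ against $\psi=\phi_t*\chi$ with $|\chi|\le1$. Write $\phi_t$ as the $J$-fold convolution of $\phi_{t/J}$. By \eqref{eq:heat}, every $J$th derivative of $\psi$ along unit vectors is bounded by $(J/t)^{J/2}$. The case $J=1$ and \eqref{eq:nu} prove (a).

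For (b), the moments of $\nu_z$ of order less than $J$ form a continuous function of $z$ with $\binom{D+J-1}D$ coordinates. By Carath\'eodory's theorem, there are at most $\binom{D+J-1}D+1$ points $z_l\in A$ and weights $c_l\ge0$, summing to the volume of $A$, such that
\[
\mu_A=\int_A\nu_z\,\mathrm dz-\sum_lc_l\nu_{z_l}
\]
annihilates all polynomials of degree less than $J$. Add the atoms of $\sum_lc_l\nu_{z_l}$ to the approximation. Then $P-Q=\sum_A\mu_A$.

In $\mu_A(\psi)$ we may replace $\psi$ by its Taylor remainder $\rho$ of order $J$ at $g(z_A)$. The derivative bound and $J!\ge(J/e)^J$ give
\[
|\rho|\le(Cr/\sigma)^J,\qquad|\nabla\rho|\le r^{-1}(Cr/\sigma)^J\qquad\text{on }B_A,
\]
with $C$ independent of $J$. Apply \eqref{eq:nu} to $\rho$ and sum over $A$.
\end{proof}

\subsection{The Upper Bound}

By Theorem \ref{thm:oracle}, it suffices to bound $\sigma^\gamma\cE_k(P,\sigma^2)$ for $\sigma\le1$. Let $h=n^{-1/(2a+d)}$, so that $(nh^d)^{-1/2}=h^a$ and $h^{a+\gamma}\le r_n$.

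\textbf{Case 1: $\sigma\le h$.} Put $r_\sigma=(\sigma^2/n)^{1/(2\beta+d)}$ and $\sigma_*=n^{-\beta/d}\le h$. Then
\[
r_\sigma^\beta/\sigma=(nr_\sigma^d)^{-1/2}=(\sigma_*/\sigma)^{d/(2\beta+d)}.
\]
Take $r=h\wedge r_\sigma$. We claim that
\begin{equation}\label{eq:fine}
\sigma^\gamma\min\big\{1,\ r^\alpha+r^\beta/\sigma+(nr^d)^{-1/2}\big\}\le Cr_n.
\end{equation}
The left side is at most $2h^{a+\gamma}+2\sigma^\gamma\min\{1,(\sigma_*/\sigma)^{d/(2\beta+d)}\}$. For $\sigma\le\sigma_*$, the second term is at most $2\sigma_*^\gamma\le2r_n$. On $[\sigma_*,h]$ it is a power function, so it remains to check $\sigma=h$. There
\[
(\sigma_*/h)^{d/(2\beta+d)}=h^{(2a\beta+(\beta-1)d)/(2\beta+d)}\le h^a,
\]
because $\beta-1\ge a$. This proves \eqref{eq:fine}. Lemma \ref{lem:patch}(a) and $\cE_k\le2$ now give $\sigma^\gamma\cE_k(P,\sigma^2)\le Cr_n$.

\textbf{Case 2: $h<\sigma\le1$ and $d>2\gamma$.} Use Lemma \ref{lem:patch}(b) with $r=h(\sigma/h)^{2\gamma/d}\le\sigma$ and with $J$ as in the theorem. Then
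\[
\sigma^\gamma(nr^d)^{-1/2}=h^{a+\gamma},\qquad\sigma^\gamma r^a(r/\sigma)^J=h^{a+\gamma}(\sigma/h)^{\gamma+2a\gamma/d-J(1-2\gamma/d)}\le h^{a+\gamma}.
\]
Since $\binom{D+J-1}D\le(D+1)^{J-1}$, we get $\sigma^\gamma\cE_k(P,\sigma^2)\le CD^{(J-1)/2}r_n$.

\textbf{Case 3: $h<\sigma\le1$ and $d\le2\gamma$.} Use Lemma \ref{lem:patch}(b) with $r=\sigma/(2C_0)$ and $J=\lceil\log_2n\rceil$. Since $\binom{D+J-1}D\le J^D$, this gives, for every $d$ and every $\sigma\le1$, an approximation with
\begin{equation}\label{eq:coarse}
\|(P-Q)*\phi_{\sigma^2}\|_1\le C/n,\qquad N\le C\sigma^{-d}L^D.
\end{equation}
When $d\le2\gamma$, it follows that $\sigma^\gamma\cE_k(P,\sigma^2)\le CL^Dn^{-1/2}$.

The three cases prove part 1 of Theorem \ref{thm:main}.\qed

\subsection{The Lower Bound}

The constructions follow Tang and Yang (2023) and Lee, Kwon and Chae (2022). We work in $\R^{d+1}\subset\R^D$. Our generators take values in a ball whose radius depends only on $d$. Rescaling them into the unit ball changes $\W_\gamma$ by a constant factor.

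Partition $[0,1]^d$ into cubes $A_j$ of side $h$, where $1/h$ is an integer, with lower corners $z_j$. Fix a smooth nonzero $\psi$ with compact support in $(0,1)^d$ and $\int\psi=0$. Put $\psi_j=\psi((\cdot-z_j)/h)$. Write points of $\R^D$ as $x=(x',x_{d+1},\dots)$ with $x'\in\R^d$.

In each construction we define laws $P_\omega$ indexed by $\omega\in\{0,1\}^{h^{-d}}$, and functions $\chi_j$, with these properties:
\begin{itemize}
\item $\chi_j$ vanishes unless $x'$ lies in the interior of $A_j$, and its $\gamma$-H\"older seminorm is at most $1/2$;
\item $P_\omega\chi_j$ depends only on $\omega_j$, and its two values differ by at least $\delta h^d$;
\item the squared Hellinger distance between $P_\omega$ and $P_{\omega'}$ is $O(1/n)$ when $\omega,\omega'$ differ in one coordinate.
\end{itemize}
Every signed sum $\sum_j\pm\chi_j$ is then a test function, so
\[
\W_\gamma(\widetilde P,P_\omega)\ge\sum_j|\widetilde P\chi_j-P_\omega\chi_j|.
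\]
Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives a minimax risk of at least $c\delta$. Below, the constants $c$ are small enough that $P_\omega\in\cG$ for $K\ge K_0$.

\textbf{Perturbing the density.} Take $g(z)=(z,0)$ and $f=1+\epsilon\sum_j\omega_j\psi_j$, with $\epsilon\le ch^\alpha$. Let $\chi_j=ch^\gamma\psi_j(x')$. The squared Hellinger distance is $O(\epsilon^2h^d)$, and $\delta\asymp\epsilon h^\gamma$. The choice $h=1$, $\epsilon=cn^{-1/2}$ gives $n^{-1/2}$. The choice $h\asymp n^{-1/(2\alpha+d)}$, $\epsilon=ch^\alpha$ gives $n^{-(\alpha+\gamma)/(2\alpha+d)}$.

\textbf{Perturbing the generator tangentially.} Take $f=1$ and
\[
g(z)=\Big(z+\epsilon h\sum_j\omega_j\psi_j(z)e_1,\ 0\Big),\qquad\epsilon=ch^{\beta-1}.
\]
This maps each cube diffeomorphically onto itself with Jacobian $1+O(\epsilon)$. So the squared Hellinger distance is $O(\epsilon^2h^d)$. Let $\chi_j=-c'h^\gamma(\partial_1\psi)((x'-z_j)/h)$. Taylor expansion and integration by parts show that the two values of $P_\omega\chi_j$ differ by
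\[
c'h^{d+\gamma}\big(\epsilon\|\partial_1\psi\|_2^2+O(\epsilon^2)\big).
\]
Thus $\delta\asymp h^{\beta-1+\gamma}$. The choice $h\asymp n^{-1/(2\beta-2+d)}$ gives $n^{-(\beta-1+\gamma)/(2\beta-2+d)}$.

\textbf{Perturbing the generator normally.} Take $f=1$ and $g(z)=(z,\ ch^\beta\sum_j\omega_j\psi_j(z))$. Let
\[
\chi_j=\tfrac12\min\{|x_{d+1}|,\ \operatorname{dist}(x',A_j^c)\}^\gamma.
\]
The squared Hellinger distance is at most $2h^d$. Since $\beta\ge1$, we have $\delta\asymp h^{\beta\gamma}$. The choice $h\asymp n^{-1/d}$ gives $n^{-\beta\gamma/d}$.

Because $a$ equals $\alpha$ or $\beta-1$, these bounds include all three terms of $r_n$.\qed

\subsection{Proof of Corollary \ref{cor:sob}}

Let $P'$ be $P$ conditioned on $\{|x|\le L\}$. Then $\mathrm{TV}(P,P')\le2e^{-L^2/K^2}$. Replacing both the target and the law of the sample by $P'$ therefore costs $O(1/n)$.

Partition $[-L,L]^D$ into $N\le C(L/h)^D$ cubes of side $h\asymp n^{-1/(2s+D)}$. On each cube, project $p$ in $L^2$ onto the polynomials of degree less than $s$. Call the resulting signed measure $Q$. By the Bramble--Hilbert lemma, including its fractional form (Dupont and Scott, 1980), the $L^2$ error on $[-L,L]^D$ is at most $Ch^s\|p\|_{H^s}$. Hence
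\[
\|P'-Q\|_1\le CL^{D/2}h^s+O(1/n).
\]
On the unit cube the projection is bounded from $L^1$ to $L^\infty$. So after rescaling by $1/L$, each piece of $Q$ is a $k$-patch with affine $q$ and $|w|\le C$, where $k=D\vee\lceil s\rceil$. For the rescaled target and all $t$, this gives $\cE_k\le CL^{D/2}n^{-s/(2s+D)}$.

It remains to bound the smoothing bias, which has variance $u=2t_0L^2$ in the original units. By Plancherel's theorem, $\|p-p*\phi_u\|_2\le Cu^{(s\wedge1)/2}$. Both densities have mass $O(1/n)$ outside $[-2L,2L]^D$. Thus
\[
\|p-p*\phi_u\|_1\le CL^{D/2}u^{(s\wedge1)/2}+O(1/n)=O(1/n),
\]
and the same holds for $P'$. Apply Theorem \ref{thm:oracle} with $\gamma=0$.\qed

\section{Proof of Theorem \ref{thm:erm}}\label{app:erm}

Here $\lesssim$ hides constants and powers of $\log n$, which may depend on $D$. By \eqref{eq:tail}, we may again train with $Y_i=\clip_LZ_i$. Fix a dyadic interval $I=[\sigma^2,2\sigma^2)$, and define $\|F\|_I^2=\E[\one_{\{t\in I\}}|F(\xi)|^2]$, with the expectation over $\xi$ only.

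\textbf{Step 1: the usual $L^2$ oracle inequality} (Barron, 1991). Let
\[
\ell_\theta=\one_{\{t\in I\}}\big(|Y-F_\theta|^2-|Y-\bar m|^2\big),\qquad\rho_\theta=\E\ell_\theta=\|F_\theta-\bar m\|_I^2.
\]
Then $|\lambda\ell_\theta|\le1$ and $\E\ell_\theta^2\le16DL^2\rho_\theta$. Hence $\E e^{-\lambda\ell_\theta}\le1-\lambda\rho_\theta+\lambda^2\E\ell_\theta^2\le e^{-\lambda\rho_\theta/2}$. By \eqref{eq:kraft},
\[
\E\sum_\theta\exp\Big(\frac{\lambda n\rho_\theta}2-\lambda\sum_i\ell_\theta(\xi_i,Y_i)-5|\theta|\log n\Big)\le1.
\]
Keep the term $\theta=\theta_I$, apply Jensen's inequality, and use minimality. We obtain
\begin{equation}\label{eq:erm}
\E\rho_{\theta_I}\le\inf_\theta\Big\{2\rho_\theta+\frac{10|\theta|\log n}{\lambda n}\Big\}.
\end{equation}
In the next two steps we may assume the size condition of Proposition \ref{prop:approx}, since otherwise the claimed bounds are trivial.

\textbf{Step 2: $\sigma>h$.} Apply \eqref{eq:coarse} at variance $(\sigma^2\wedge1)/2$, and then Proposition \ref{prop:approx}. Since $|G-\tilde m|^2\le2L|G-m|_1$, the resulting network has $\|G-\bar m\|_I^2\lesssim1/n$. By \eqref{eq:erm},
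\[
\E\|F_{\theta_I}-m\|_I^2\lesssim(\sigma\wedge1)^{-d}/n.
\]
Moreover $(\sigma\wedge1)^{\gamma-d/2}n^{-1/2}\le h^{a+\gamma}\vee n^{-1/2}\le r_n$.

\textbf{Step 3: $\sigma\le h$.} Take $r$ as in \eqref{eq:fine}. Let $\tilde f$ and $\tilde g$ be the piecewise Taylor approximations from Lemma \ref{lem:patch}(a), with $\tilde f$ normalized to have integral one. For large $n$, we have $\tilde f\ge1/(4K)$ and $|\tilde f-f|\le Cr^\alpha$. So $Q=\tilde g_\#(\tilde f\,\mathrm dz)$ is a probability measure on the ball of radius $2$. Apply the chain rule for relative entropy to the joint laws of the latent variable and the noisy observation. For $t\ge\sigma^2$ this gives
\[
\mathrm{KL}(p_t\|Q_t)\le\kappa:=C(r^{2\alpha}+r^{2\beta}/\sigma^2).
\]
Let $m^Q=-\sqrt t\,\nabla\log Q_t$. The relative de Bruijn identity (Verd\'u, 2010) states that
\[
\frac{\mathrm d}{\mathrm dt}\mathrm{KL}(p_t\|Q_t)=-\frac1{2t}\int|m-m^Q|^2p_t.
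\]
Therefore $\|m-m^Q\|_I^2\lesssim\kappa$.

Apply Proposition \ref{prop:approx} with $Q$ as both target and approximation. It gives a network $G$ of size $\lesssim r^{-d}$ whose mean squared distance from $\clip_Lm^Q$, under the noisy law of $Q$, is $\lesssim1/n$. Now
\[
p_t\le2Q_t+2(\sqrt{p_t}-\sqrt{Q_t})^2,\qquad\int(\sqrt{p_t}-\sqrt{Q_t})^2\le\kappa.
\]
Since both functions take values in $[-L,L]^D$, we get $\|G-\clip_Lm^Q\|_I^2\lesssim\kappa+1/n$. Also $|\clip_Lm^Q-\tilde m|\le|m^Q-m|$. So \eqref{eq:erm} gives
\[
\E\|F_{\theta_I}-m\|_I^2\lesssim\min\{1,\ \kappa+(nr^d)^{-1}\}.
\]

\textbf{Step 4: conclusion.} By Steps 2 and 3, \eqref{eq:fine} and the Cauchy--Schwarz inequality,
\[
\E\int_I(t\wedge1)^{\gamma/2}\|\hat s_t-s_t\|_{L^1(p_t)}\frac{\mathrm dt}{\sqrt t}\lesssim(\sigma\wedge1)^\gamma\big(\E\|F_{\theta_I}-m\|_I^2\big)^{1/2}\lesssim r_n.
\]
Sum over the $2L$ intervals and apply Proposition \ref{prop:stab}.\qed

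\end{document}
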